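# A short proof of the Wang–Zhu theorem on bottom spectrum and scalar curvature rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhu proved a sharp upper bound for the bottom of the spectrum under a scalar curvature lower bound. They treated the equality case with a quantitative unique continuation theorem. We obtain the bound, the scalar curvature rigidity and the net characterization from one weighted integration by parts. The same computation improves the bound on covers of closed manifolds.

## 1. Introduction

Manifolds are connected and have dimension $n\ge2$. We write $\Delta=\operatorname{div}\nabla$ and
$$\lambda_1(X)=\inf_{0\ne v\in C_c^\infty(X)}\frac{\int_X|\nabla v|^2}{\int_X v^2}.$$
A subset $A\subset X$ is a *net* if $\operatorname{dist}(\cdot,A)$ is bounded. The two main results of Wang and Zhu are the following [WZ1, Theorems 1.2 and 1.6].

**Theorem 1.** *Let $M^n$ be a closed, rationally essential Riemannian manifold with $\mathrm{Sc}\ge-\kappa$, where $\kappa\geq 0$. Suppose that the universal cover $\widetilde M$ is spin and that $\Gamma=\pi_1M$ satisfies the strong Novikov conjecture. Then $\lambda_1(\widetilde M)\le\frac{n-1}{4n}\kappa$. If equality holds, then $\mathrm{Sc}\equiv-\kappa$.*

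When $M$ itself is not spin, Wang and Zhu replace $\Gamma$ in their proof by the double cover $\hat\Gamma$ that acts on spinors. We do the same if $M$ has no finite spin cover, and in that case we read the Novikov hypothesis for $\hat\Gamma$. See the remark in §4.

**Theorem 2.** *Let $X^n$ be complete, geometrically contractible and of bounded geometry, with $\mathrm{Sc}\ge-\kappa$, where $\kappa\geq 0$. Suppose that $X$ satisfies the coarse Novikov conjecture. Then $\lambda_1(X)\le\frac{n-1}{4n}\kappa$. If equality holds, then $\{\mathrm{Sc}\ge-\kappa+\delta\}$ is not a net for any $\delta>0$.*

The topological hypotheses serve only to put $0$ in the $L^2$-spectrum of the Dirac operator $D$. That step is classical index theory, which we recall in §4. The substance of both theorems is contained in parts (a)–(c) below.

**Theorem 3.** *Let $X^n$ be a complete spin manifold with $\mathrm{Sc}\ge-\kappa$ and $0\in\operatorname{spec}D$.*

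**(a)** *We have $\lambda_1(X)\le\frac{n-1}{4n}\kappa$.*

**(b)** *If equality holds and $X$ is a Riemannian cover of a closed manifold, then $\mathrm{Sc}\equiv-\kappa$.*

**(c)** *If equality holds, $\mathrm{Ric}$ is bounded below and $\mathrm{Sc}$ is uniformly continuous, then $\{\mathrm{Sc}\ge-\kappa+\delta\}$ is not a net for any $\delta>0$.*

**(d)** *If $n\ge3$ and $X$ is a Riemannian cover of a closed manifold $M$, then*
$$\lambda_1(X)\le-\frac{n-1}{4n}\,\mu_1,$$
*where $\mu_1$ is the lowest eigenvalue of the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta+\mathrm{Sc}$ on $M$.*

Theorem 3 also contains the more general Theorems 4.2 and 4.7 of [WZ1], which assume that $D$ has nonzero higher index.

### Previous proofs

The method behind (a) is to use the length of an almost harmonic spinor as a test function. It goes back to Ono [On], and Davaux [Da] obtained the sharp constant from the refined Kato inequality. Related sharp bounds are due to Munteanu–Wang [MW] in dimension three and to Liu [L1, L2].

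The difficult part has been the equality case, because almost harmonic spinors might avoid the set where $\mathrm{Sc}>-\kappa$.

* Wang and Zhu exclude this with a quantitative unique continuation theorem, proved by Carleman estimates and iterated interpolation inequalities [WZ1, §5]. Their sequel [WZ2] uses both that theorem and Theorem 1 as inputs.
* Bei and Cecchini [BC] prove (b) for universal covers of closed spin manifolds with $n\ge3$. They prove a separate positivity principle of Wang–Zhu type and apply it to the lengths of the spinors. This is the simplest earlier approach that I know. Their main theorems do not include (c).

Both [WZ2] and [BC] go on to show that equality with $\kappa>0$ forces $M$ to be hyperbolic. That later result is not reproved here.

### What is new

Our proof needs no auxiliary theorem about where the spinors have their mass. We insert a bounded weight $e^{2f}$ into the usual proof of (a), and this produces an extra term $\Delta f$ (Proposition 5). Each part of Theorem 3 then follows by choosing $f$:

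| Part | Choice of $f$, up to a constant factor |
|---|---|
| (a) | $0$ |
| (b) | a solution of Poisson's equation on the closed manifold |
| (c) | a Gaussian of the distance to the net |
| (d) | the logarithm of the first eigenfunction of the conformal Laplacian |

We use no unique continuation, Harnack inequality, local Poincaré inequality or compactness argument on $X$. To my knowledge this proof is new, as are part (d) and the weakening of bounded geometry in (c). The weight is in the spirit of Hijazi's conformal eigenvalue estimate [Hi], whose connection with the refined Kato inequality is explained in [CGH].

## 2. The weighted inequality

We use two textbook facts [LM, Theorems II.5.7 and II.8.8]. On a complete spin manifold, $D$ is essentially self-adjoint on compactly supported smooth spinors. It also satisfies the Lichnerowicz formula
$$D^2=\nabla^*\nabla+\tfrac14\mathrm{Sc}.$$

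We need the refined Kato inequality with an error term. The following Cauchy–Schwarz argument is well known; compare [L2, §2.2].

**Lemma 4.** *Let $s$ be a smooth spinor and $u=|s|$. Then, almost everywhere,*
$$n|\nabla u|^2\le(n-1)|\nabla s|^2+2|Ds|\,|\nabla s|.$$

*Proof.* The function $u$ is locally Lipschitz, and $\nabla u=0$ almost everywhere on $\{u=0\}$. At a point where $u>0$, choose an orthonormal basis with $\nabla u=|\nabla u|e_1$, and put $a_i=e_i\cdot\nabla_{e_i}s$. Then $\sum a_i=Ds$, $\sum|a_i|^2=|\nabla s|^2$ and $|\nabla u|\le|a_1|$. By Cauchy–Schwarz,
$$|a_1|^2-2|Ds||\nabla s|\le|Ds-a_1|^2=|a_2+\dots+a_n|^2\le(n-1)\big(|\nabla s|^2-|a_1|^2\big).$$
Rearranging gives the claim. ∎

For the rest of §2 and in §3, $X$ is as in Theorem 3, and
$$\lambda=\lambda_1(X),\qquad W=n\lambda+\tfrac{n-1}{4}\,\mathrm{Sc}.$$
For a Lipschitz function $f$, the inequality $\Delta f\ge F$ is meant weakly: $-\int\langle\nabla f,\nabla\varphi\rangle\ge\int F\varphi$ for every compactly supported Lipschitz $\varphi\ge0$. Only part (c) uses a nonsmooth $f$.

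**Proposition 5.** *Let $f$ be a bounded Lipschitz function on $X$, and let $c$ be a constant such that*
$$W+\Delta f-(n-2)|\nabla f|^2\ge c.$$
*Then $c\le0$.*

*Proof.* Since $0\in\operatorname{spec}D$, there are compactly supported smooth spinors $s_j$ with $\|s_j\|_{L^2}=1$ and $\|Ds_j\|_{L^2}\to0$. We write $s=s_j$ and $u=|s|$, and $o(1)$ refers to $j\to\infty$. The Lichnerowicz formula gives $\|\nabla s\|^2\le\|Ds\|^2+\kappa/4$, so $\|\nabla s\|$ stays bounded.

Pair the Lichnerowicz formula with $e^{2f}s$ and integrate by parts:
$$\int e^{2f}\Big(|\nabla s|^2+2u\langle\nabla u,\nabla f\rangle+\tfrac14\mathrm{Sc}\,u^2\Big)=\operatorname{Re}\int e^{2f}\langle Ds,\;Ds+2\nabla f\cdot s\rangle .$$
The right side is $o(1)$, because $f$ and $\nabla f$ are bounded. Multiply by $n-1$ and apply Lemma 4, whose error term also integrates to $o(1)$. This gives
$$\int e^{2f}\Big(n|\nabla u|^2+2(n-1)\,u\langle\nabla u,\nabla f\rangle+\tfrac{n-1}4\mathrm{Sc}\,u^2\Big)\le o(1).\tag{1}$$

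The function $e^fu$ is compactly supported and Lipschitz, so $\int|\nabla(e^fu)|^2\ge\lambda\int e^{2f}u^2$. Expanding and multiplying by $n$, we get
$$\int e^{2f}\Big(n|\nabla u|^2+2n\,u\langle\nabla u,\nabla f\rangle+n|\nabla f|^2u^2-n\lambda u^2\Big)\ge0.\tag{2}$$

Subtract (2) from (1). The terms in $|\nabla u|^2$ cancel, but the cross terms do not:
$$\int e^{2f}\Big(\big(W-n|\nabla f|^2\big)u^2-2u\langle\nabla u,\nabla f\rangle\Big)\le o(1).$$
Put $\varphi=e^{2f}u^2$, so that $\nabla\varphi=2e^{2f}u\nabla u+2\varphi\nabla f$. The last inequality becomes
$$\int\Big(\big(W-(n-2)|\nabla f|^2\big)\varphi-\langle\nabla f,\nabla\varphi\rangle\Big)\le o(1).$$
By hypothesis, the left side is at least $c\int\varphi$. Since $\int\varphi\ge e^{2\inf f}>0$ for every $j$, we conclude that $c\le0$. ∎

**Corollary 6.** *If $W\ge0$, there is no bounded Lipschitz function $h$ such that $W+\Delta h$ is bounded below by a positive constant.*

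*Proof.* Suppose $W+\Delta h\ge c>0$, and take $f=\varepsilon h$ with $0<\varepsilon<1$. Then
$$W+\Delta f-(n-2)|\nabla f|^2\ \ge\ (1-\varepsilon)W+\varepsilon c-(n-2)\varepsilon^2\|\nabla h\|_\infty^2 .$$
For small $\varepsilon$ the right side is at least $\varepsilon c/2$, which contradicts Proposition 5. ∎

## 3. Proof of Theorem 3

**(a)** Apply Proposition 5 with $f=0$ and $c=n\lambda-\frac{n-1}4\kappa$. ∎

If equality holds in (a), then $W=\frac{n-1}4(\mathrm{Sc}+\kappa)\ge0$. So Corollary 6 applies in (b) and (c).

**(b)** The function $W$ descends to the closed manifold $M$ covered by $X$. Let $\overline W$ be its mean value. Solve $\Delta h=\overline W-W$ on $M$, which is possible because the right side has integral zero. The lift of $h$ to $X$ is bounded and Lipschitz, and $W+\Delta h=\overline W$. Corollary 6 gives $\overline W\le0$. Hence $W\equiv0$, that is, $\mathrm{Sc}\equiv-\kappa$. ∎

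**(c)** We use the barrier from Hopf's maximum principle. Suppose that $A=\{\mathrm{Sc}\ge-\kappa+\delta\}$ is a net, so that $r=\operatorname{dist}(\cdot,A)\le R$ for some $R$. By uniform continuity of $\mathrm{Sc}$, there are constants $a,w>0$ such that $W\ge w$ on $\{r\le a\}$.

We have $|\nabla(r^2)|^2=4r^2$ almost everywhere. The Ricci lower bound gives a constant $C\ge1$ with
$$\Delta(r^2)\le C\quad\text{weakly on }X.\tag{3}$$
Indeed, the Laplacian comparison theorem gives this bound for $\operatorname{dist}(\cdot,p)^2$ on $B(p,R+2)$, uniformly in $p$ [SY, §I.1]. On each unit ball, $r^2$ is the infimum of countably many such functions, and the weak inequality is preserved by finite minima and decreasing limits.

Let $b=e^{-Tr^2}$, where $T=(C+1)/(4a^2)$. This function is bounded and Lipschitz. Testing (3) against $b\varphi$, for an arbitrary test function $\varphi\ge0$, gives
$$\Delta b\ge T\,(4Tr^2-C)\,b .$$
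The right side is at least $Te^{-TR^2}$ where $r\ge a$, and at least $-TC$ everywhere. Therefore $h=\frac{w}{2TC}\,b$ satisfies
$$W+\Delta h\ge\min\Big\{\frac w2,\ \frac{w}{2C}e^{-TR^2}\Big\}>0 .$$
This contradicts Corollary 6. ∎

**(d)** Let $\psi>0$ be a first eigenfunction of the conformal Laplacian on $M$. Let $f$ be the lift of $-\frac1{n-2}\log\psi$. Then
$$\Delta f-(n-2)|\nabla f|^2=-\frac{\Delta\psi}{(n-2)\psi}=\frac{n-1}4(\mu_1-\mathrm{Sc}).$$
Proposition 5 gives $n\lambda+\frac{n-1}4\mu_1\le0$. ∎

Integrating the eigenvalue equation gives $\mu_1\int_M\psi=\int_M\mathrm{Sc}\,\psi$. Hence $\mu_1>\min\mathrm{Sc}$ unless $\mathrm{Sc}$ is constant, so (d) is a quantitative form of (a) and (b) together.

## 4. The index-theoretic input

It remains to deduce $0\in\operatorname{spec}D$ from the hypotheses of Theorems 1 and 2. This step goes back to Rosenberg [Ro] and Roe, and no novelty is claimed for it.

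Let $X$ be a complete spin manifold. Its Dirac operator defines a class $[D]$ in locally finite K-homology. Suppose a discrete group $G$ acts properly, cocompactly and isometrically on $X$, and the action lifts to the spin structure. Then $D$ also defines an equivariant class. The coarse and equivariant indices of $D$ are the images of these classes under
$$K_n(X)\to KX_n(X)\xrightarrow{\ \mu\ }K_n(C^*X),\qquad K_n^G(X)\to K^G_n(\underline EG)\xrightarrow{\ \mu\ }K_n(C^*_rG).$$
Both indices vanish if $D$ is invertible on $L^2$ [BCH, HR2, WY]. The coarse and strong Novikov conjectures assert that the respective assembly maps $\mu$ are injective. So it suffices to check that $[D]$ has nonzero image under the first arrow.

**Proof of Theorem 2.** Geometric contractibility, also called uniform contractibility, means that each ball $B(p,t)$ is contractible inside $B(p,R(t))$, with $R(t)$ independent of $p$. In particular $X$ is contractible, and hence spin. The class $[D]$ is nonzero, because it restricts to a generator of $K_n(B)\cong\mathbb Z$ on an open coordinate ball $B$.

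For uniformly contractible manifolds of bounded geometry, $K_*(X)\to KX_*(X)$ is an isomorphism [HR1, §3]. Thus $0\in\operatorname{spec}D$. Bounded geometry bounds $\mathrm{Ric}$ and $\nabla\mathrm{Sc}$, so Theorem 3(a) and (c) apply. ∎

**Proof of Theorem 1.** By Theorem 3(a) and (b), it suffices to show that $0\in\operatorname{spec}D$ on $\widetilde M$. We use the following standard fact.

> $(*)$ Let $N^n$ be closed and oriented, and let $\nu:N\to B\Gamma$ satisfy $\nu_*[N]\ne0$ in rational homology. Let $P$ be an operator on $N$ that is locally the spin Dirac operator twisted by a bundle of rank $k>0$. Then $\nu_*[P]$ has nonzero image in $K_n^\Gamma(\underline E\Gamma)\otimes\mathbb Q$.

Indeed, by the Atiyah–Singer theorem, the degree-$n$ part of the Chern character of $\nu_*[P]$ is $\pm k\,\nu_*[N]$. Moreover, $K_*(B\Gamma)\to K_*^\Gamma(\underline E\Gamma)$ is rationally injective [BCH, §7].

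*Case 1: $M$, or a finite cover of $M$, is spin.* Call this spin manifold $N$, and apply $(*)$ to its Dirac operator and the map $N\to M\to B\Gamma$. By the Novikov hypothesis for $\Gamma$, the Dirac operator on the induced $\Gamma$-cover of $N$ is not invertible. That cover is a finite union of copies of $\widetilde M$, which proves the claim.

*Case 2: no finite cover of $M$ is spin.* The lifts of the deck transformations to the spin structure of $\widetilde M$ form a central extension
$$1\to\{1,z\}\to\hat\Gamma\to\Gamma\to1,$$
in which $z$ acts on spinors by $-1$. We take $G=\hat\Gamma$ and $\underline EG=\underline E\Gamma$. Let $q:\widetilde M\to\underline E\Gamma$ be the classifying map. Suppose that $q_*[D]=0$. Then this class already vanishes in $K_n^G(Z)$ for some cocompact invariant subcomplex $Z\supset q(\widetilde M)$.

By [LO, §2], $Z$ carries a $G$-vector bundle whose fibres are nonzero multiples of the regular representations of the stabilizers. Its subbundle $E$ on which $z=-1$ has positive rank, and
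$$q_*[D_{q^*E}]=[E]\cap q_*[D]=0 .$$
The element $z$ acts trivially on spinors twisted by $q^*E$, so $D_{q^*E}$ descends to an operator $P$ on $M$. Taking $z$-invariant parts of cycles shows that $[P]$ maps to zero in $K_n^\Gamma(Z)$. This contradicts $(*)$. Hence $q_*[D]\ne0$, and injectivity of $\mu$ for $G$ gives $0\in\operatorname{spec}D$. ∎

**Remark.** Case 2 applies the Novikov hypothesis to $\hat\Gamma$. The passage to the $\hat\Gamma$-equivariant index is the same one made in [WZ1, proof of Proposition 4.3], which refers to [Ro, Theorem 3.5]. The usual sufficient conditions for the conjecture pass from $\Gamma$ to $\hat\Gamma$; these include proper isometric actions on suitable spaces and coarse embeddability into Hilbert space. I do not claim that injectivity for $\Gamma$ formally implies injectivity for $\hat\Gamma$. However the hypothesis is read, Wang and Zhu use it only to obtain $0\in\operatorname{spec}D$ (see [WZ2, Proposition 2.1]), so Theorem 3 applies whenever their argument does.

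## References

[BC] F. Bei and S. Cecchini, *Geometric rigidity via almost-harmonic twisted spinors*, arXiv:2606.19567.

[BCH] P. Baum, A. Connes and N. Higson, *Classifying space for proper actions and K-theory of group C\*-algebras*, Contemp. Math. 167 (1994).

[CGH] D. Calderbank, P. Gauduchon and M. Herzlich, *Refined Kato inequalities and conformal weights in Riemannian geometry*, J. Funct. Anal. 173 (2000), 214–255.

[Da] H. Davaux, *An optimal inequality between scalar curvature and spectrum of the Laplacian*, Math. Ann. 327 (2003), 271–292.

[Hi] O. Hijazi, *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104 (1986), 151–162.

[HR1] N. Higson and J. Roe, *On the coarse Baum–Connes conjecture*, in Novikov Conjectures, Index Theorems and Rigidity, Vol. 2, Cambridge Univ. Press, 1995, 227–254.

[HR2] N. Higson and J. Roe, *Analytic K-Homology*, Oxford Univ. Press, 2000.

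[L1] D. Liu, *A sharp inequality relating scalar curvature, bottom spectrum, and the relative Â-cowaist on complete manifolds*, arXiv:2603.20864.

[L2] D. Liu, *Bottom spectrum, vertical Â-cowaist and scalar curvature rigidity*, arXiv:2605.18269.

[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton Univ. Press, 1989.

[LO] W. Lück and B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001), 585–616.

[MW] O. Munteanu and J. Wang, *Bottom spectrum of three-dimensional manifolds with scalar curvature lower bound*, J. Funct. Anal. 287 (2024), 110457.

[On] K. Ono, *The scalar curvature and the spectrum of the Laplacian of spin manifolds*, Math. Ann. 281 (1988), 163–168.

[Ro] J. Rosenberg, *C\*-algebras, positive scalar curvature, and the Novikov conjecture*, Publ. Math. IHÉS 58 (1983), 197–212.

[SY] R. Schoen and S.-T. Yau, *Lectures on Differential Geometry*, International Press, 1994.

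[WY] R. Willett and G. Yu, *Higher Index Theory*, Cambridge Univ. Press, 2020.

[WZ1] J. Wang and B. Zhu, *Sharp bottom spectrum and scalar curvature rigidity*, arXiv:2408.08245.

[WZ2] J. Wang and B. Zhu, *Scalar curvature, sharp bottom spectrum and geometric rigidity*, arXiv:2606.11957.
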